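\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\spn}{\operatorname{sp}}

\title{The coalescent with recombination is strongly mixing\\ but not absolutely regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference from whole genomes treats distant parts of a chromosome as nearly independent. For the coalescent with recombination, this has been justified for finitely many loci and for Markov approximations of the model. The dependence between the two entire sides of a gap in the exact model has remained undetermined. We prove that, for every sample size, the process of local trees is strongly mixing in the sense of Rosenblatt, with coefficient $O((\log\ell)^{-1/8})$ at distance $\ell$. We also prove that its coefficient of absolute regularity equals one at every distance, because some coalescence time is almost surely shared across any gap. Thus strong mixing is the only one of the five classical mixing conditions that the model satisfies. In particular, the local trees are not a function of any stationary Harris recurrent Markov chain.
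\end{abstract}

\section{Introduction}

A population has only one history, so replication in population genetics has to come from the genome itself. Recombination gives different positions different genealogical trees, and estimators average over these positions. The standard conditions under which such averages can be analysed are the strong mixing condition of Rosenblatt \cite{Ros} and the stronger condition of absolute regularity (see \cite{Bra}). Both compare everything on the left of a gap with everything on its right.

The standard model of the trees is Hudson's coalescent with recombination \cite{Hud}, which extends Kingman's coalescent \cite{Kin} and was formulated as a random graph by Griffiths and Marjoram \cite{GM}. Wiuf and Hein \cite{WH99} generated it along the genome, and Chen, Ma and Wang \cite{CMW} proved that a construction along the genome has the same law as the construction backward in time. The process of trees is not Markov. McVean and Cardin \cite{MC} and Marjoram and Wall \cite{MW} therefore introduced the Markov approximations SMC and SMC$'$. For the exact model, the decay of correlations between two loci is classical \cite{Gri,Hud}, and Wiuf \cite{Wiu} used the decay of dependence between two bounded regions to prove consistency of composite likelihood estimators. Depperschmidt, Pardoux and Pfaffelhuber \cite{DPP} proved a mixing property for the genealogy of the whole population, through covariance bounds for sampled subtrees. Recently Terhorst \cite{Ter} showed that, for two sequences, SMC and SMC$'$ forget their starting point in total variation at rate $1/\ell$. This implies that these approximations are absolutely regular. To our knowledge, neither strong mixing nor absolute regularity has been decided for the exact model, even for two sequences.

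We decide both questions for every sample size. The process is strongly mixing (Theorem~\ref{alpha}), but the joint law of the two sides of any gap is singular with respect to the product of their laws (Theorem~\ref{beta}). The second fact rules out a proof of the first by coupling the two sides with independent copies. The problem is also a borderline one. Two lineages at distance of order $d$ on opposite sides are joined with probability of order $1/d$, and each side has about $d/\log d$ lineages at this distance. Our proof turns the factor $1/\log d$ into a bound on covariances. It does so by generating the right side from the left, a new left side from that right side, and so on, and showing that joined lineages rarely extend through many of these copies.

Section~\ref{prep} defines the model and collects estimates on its lineages. Section~\ref{main} states the main results and the inequality on which strong mixing rests. All proofs are given in Section~\ref{proofs}.

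\section{Preparation: Lineages and their projections}\label{prep}

\subsection{The partition-valued process}

Fix a sample size $n\ge2$ and write $[n]=\{1,\dots,n\}$. The genome is $\mathbb R$, with length measured so that each lineage recombines at rate one per unit length. For a finite set of sites $S$, let $(\Pi_t)_{t\ge0}$ be the Markov chain on partitions of $[n]\times S$ with the following transitions.
\begin{itemize}
\item[(C)] Each unordered pair of blocks merges at rate $1$.
\item[(R)] For consecutive sites $x<y$ of $S$, each block with elements both at sites $\le x$ and at sites $\ge y$ splits into these two parts at rate $y-x$.
\end{itemize}
A block is the ancestral material carried by one lineage. Unless stated otherwise, the chain starts from the blocks $\{a\}\times S$, $a\in[n]$. Its natural filtration is $(\cF_t)$. A block \emph{meets} a set $I\subset\mathbb R$ if it has an element with site in $I$. The \emph{span} $\spn$ of a block, or of a finite set of numbers, is the distance between its extreme sites. A block splits at a total rate equal to its span.

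We shall often use the following \emph{projection property}, which is read off from the rates. From any initial state, the restriction of $\Pi_t$ to a subset of $[n]\times S$ is a Markov chain with respect to $(\cF_t)$, and it again follows (C) and (R).

The \emph{local tree} $\cT_x$ is the path of the restriction to $[n]\times\{x\}$. By the projection property these laws are consistent as $S$ varies, and they define a stationary process $(\cT_x)_{x\in\mathbb R}$. A site $x$ is \emph{unresolved} at time $t$ if $[n]\times\{x\}$ is not contained in one block of $\Pi_t$. We write $\tau_x$ for the time at which $(1,x)$ and $(2,x)$ enter the same block. It is exponential with mean one.

\subsection{The lineages of a window}

Let $K_I(t)$ be the number of blocks of $\Pi_t$ that meet $I$. For integers $k\ge1$ put
\[
W_k=[-2^{k+1},2^{k+1}],\qquad \kappa_k=100\cdot 2^k/k,\qquad t_k=2^{-3k/4}.
\]
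Let $\eta_k$ be the first time at which two blocks meeting $W_k$ merge. Throughout, $c$ and $C$ denote positive absolute constants whose values may change.

\begin{proposition}\label{window}
For all $k$ large enough in terms of $n$, and every finite $S$, the following hold.
\begin{itemize}
\item[(i)] $P(\text{some site of $S\cap W_k$ is unresolved at time }k^2)\le2^{-k}$.
\item[(ii)] $P(K_{W_k}(t)>\kappa_k\text{ for some }t\le k^2+1)\le2^{-k}$.
\item[(iii)] $P(\eta_k\le t_k)=E\int_0^{\eta_k\wedge t_k}\binom{K_{W_k}(t)}2\,dt\le Cn^22^{-k/4}$.
\end{itemize}
\end{proposition}

The proof is in Section~\ref{pfwindow}. The order $d/\log d$ for the number of ancestors of a segment of length $d$ was proposed by Wiuf and Hein \cite{WH97} and studied further in \cite{DJ,LMS}. Part (ii) is the uniform upper bound that we need.

\subsection{Two-sided systems}\label{twosided}

Let $k_0\ge1$ be an integer, and let $U_-\subset(-\infty,-2^{k_0}]$ and $U_+\subset[2^{k_0},\infty)$ be finite. Consider the chain on $[n]\times(U_-\cup U_+)$ and its restrictions to the two sides.

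\begin{definition}
The \emph{tip} of a block of either restriction is the least value of $|x|$ among its sites. The block has \emph{level} $k$ if its tip lies in $[2^k,2^{k+1})$. A \emph{bridge} is a block $I$ of the full chain whose left part $I_-$ and right part $I_+$ are both nonempty. We then say that $I_-$ and $I_+$ are \emph{linked}. A path of either restriction is \emph{good} if, at all its times and for all $k\ge k_0$, it has at most $\kappa_k$ blocks of level $\le k$.
\end{definition}

A state of the full chain consists of the two restrictions and a partial matching of their blocks, given by the links. A link breaks at a rate equal to the sum of the two tips. When a block splits within its own side, the piece containing the tip keeps the link.

\section{Main results: Mixing along the genome}\label{main}

For $\ell>0$ let $\mathcal P=\sigma(\cT_x:x\le0)$ and $\mathcal R_\ell=\sigma(\cT_x:x\ge\ell)$. Define
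\[
\alpha(\ell)=\sup\{|P(A\cap B)-P(A)P(B)|:A\in\mathcal P,\ B\in\mathcal R_\ell\}.
\]
Let $\beta(\ell)\in[0,1]$ be the total variation distance between the joint law of $(\cT_x)_{x\le0}$ and $(\cT_x)_{x\ge\ell}$ and the product of their laws. The process is \emph{strongly mixing} if $\alpha(\ell)\to0$, and \emph{absolutely regular} if $\beta(\ell)\to0$.

\subsection{Strong mixing}

The only transitions that change both sides at once are mergers of two bridges. We therefore begin with an inequality for sums over pairs of bridges.

Run the chain of Section~\ref{twosided} for a time $u$ from an arbitrary fixed partition, and let $\gamma_-$ and $\gamma_+$ be the paths of its restrictions. Fix $k,k'\ge k_0$. A triple $(\gamma,i,j)$ on the left is \emph{admissible} if $\gamma$ is a good path on $[0,u]$, $i$ and $j$ are distinct blocks of $\gamma(u)$, $i$ has level $k$, and $j$ has level at most $k\vee k'$. On the right the definition is the same, except that $i$ has level $k'$. For functions $a$ and $b$ of left and right triples, put
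\[
\|a\|^2=E\sum_{i\ne j}a(\gamma_-,i,j)^2,\qquad
\|b\|^2=E\sum_{i\ne j}b(\gamma_+,i,j)^2,
\]
\[
\mathcal B(a,b)=E\sum_{I\ne J}a(\gamma_-,I_-,J_-)\,b(\gamma_+,I_+,J_+).
\]
The sums run over ordered pairs of blocks, respectively bridges, at time $u$.

\begin{proposition}\label{bilinear}
Suppose that $k_0$ exceeds a suitable absolute constant and that $t_{k\vee k'}\le u\le1$. If $a$ and $b$ are measurable, take values in $[0,1]$ and vanish outside the admissible triples, then
\[
\mathcal B(a,b)\le 3k_0^{-1/8}\,2^{-|k-k'|/20}\bigl(\|a\|^2+\|b\|^2\bigr)+2^{-(k\vee k')/20}.
\]
\end{proposition}

The proof is in Section~\ref{pfbilinear}. Summing the inequality over levels and times gives our main theorem.

\begin{theorem}\label{alpha}
For every $n\ge2$ the process $(\cT_x)$ is strongly mixing. More precisely, there is an absolute constant $C$ such that
\[
\alpha(\ell)\le C(\log\ell)^{-1/8}\qquad\text{for all }\ell\ge\ell_0(n).
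\]
\end{theorem}

The proof is in Section~\ref{pfalpha}.

\begin{remark}
The same bound holds for sequence data. Under the usual neutral mutation models, the data on the two half-lines are independent given the trees, and the conditional law of each half depends only on the trees in that half. The covariance of two events is then a covariance of two $[0,1]$-valued functions of the trees, and so is at most $\alpha(\ell)$ in absolute value. Strong mixing, with no condition on the rate, is the dependence hypothesis in the subsampling theory of Politis and Romano \cite{PR}.
\end{remark}

\subsection{Failure of the stronger conditions}

\begin{theorem}\label{beta}
Almost surely, for every $h$ there are integers $x\le-h$ and $y\ge h$ with $\tau_x=\tau_y$. Consequently $\beta(\ell)=1$ for all $\ell>0$ and all $n\ge2$.
\end{theorem}

The proof is in Section~\ref{pfbeta}. For the remaining mixing conditions we use the terminology of \cite{Bra}.

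\begin{theorem}\label{classify}
Let $n\ge2$.
\begin{itemize}
\item[(i)] We have $\alpha(\ell)\ge c/\ell$ for large $\ell$. Among the $\alpha$-, $\beta$-, $\rho$-, $\phi$- and $\psi$-mixing conditions, $(\cT_x)$ satisfies only the first.
\item[(ii)] There is no stationary Harris recurrent Markov chain $(\xi_j)_{j\in\mathbb Z}$ on a standard Borel space such that $(\cT_j)_{j\in\mathbb Z}$ has the law of $(\Phi(\xi_j))_{j\in\mathbb Z}$ for a measurable map $\Phi$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{pfclassify}. We do not determine the exact order of $\alpha(\ell)$, and we do not expect the rate in Theorem~\ref{alpha} to be optimal.

\section{Proofs and technical lemmas}\label{proofs}

\subsection{Proof of Proposition \ref{window}}\label{pfwindow}

Write $d=2^k$. By the projection property we may assume $S\subset W_k$.

(i) Let $x<y$ be consecutive sites. If $\tau_x\le t<\tau_y$, then before time $t$ a block containing $(1,y)$ or $(2,y)$ has split between $x$ and $y$. Such splits occur at rate at most $2(y-x)$. The Markov property at the time $r$ of the split gives
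\[
P(\tau_x\le t<\tau_y)\le\int_0^te^{-r}\,2(y-x)\,e^{-(t-r)}\,dr=2t(y-x)e^{-t}.
\]
Sum over consecutive sites, add $e^{-t}$ for the leftmost site, and sum over pairs of sampled sequences. The probability in (i) is at most $n^2(1+8dk^2)e^{-k^2}$.

(ii) We compare the rates of splitting and merging on all subintervals at once. The balance between these rates also underlies the mean-field calculation in \cite{DJ}. Put
\[
A=k^2,\qquad g(x)=\frac{x+e^2}{\log(x+e^2)},\qquad w(L)=16A\,g(L/A),
\]
and assume $A\ge\max(n,9)$. For $x\ge0$ let $\lambda=\log(x+e^2)\ge2$. Then $g\ge e^2/2$, $g^2\ge x$ and $1/(2\lambda)\le g'\le1/\lambda$. Moreover
\[
g-xg'=g/\lambda+e^2g'\le3g/\lambda\le6gg'.
\]
Integration yields
\begin{equation}\label{gineq}
2\int_0^xg-xg(x)\le3g(x)^2 .
\end{equation}

Let $\zeta$ be the first time at which $K_I>w(|I|)$ for some nondegenerate closed interval $I\subset W_k$ with integer endpoints. Fix such an interval $I=[p,q]$, and set $L=q-p$ and $x=L/A$. The count $K_I$ decreases by one at rate $\binom{K_I}2$. It increases by one at a rate $R_I$ equal to the total span of the blocks restricted to $I$. A block contributing to this span inside $[j,j+1]$ meets both $[p,j+1]$ and $[j,q]$, and there are $K_{[p,j+1]}+K_{[j,q]}-K_I$ such blocks. Hence, before $\zeta$,
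\[
R_I\le2\sum_{j=1}^Lw(j)-LK_I\le2\int_0^Lw+2w(L)-LK_I .
\]
If in addition $K_I\ge w(L)-A$, then \eqref{gineq} gives
\[
R_I\le48A^2g(x)^2+32Ag(x)+A^2x\le50A^2g(x)^2,
\]
whereas $\binom{K_I}2\ge\frac12(15Ag(x))^2\ge2R_I$. In this range $2^{K_I}$ has nonpositive drift. Below this range its drift is at most $Lw(L)2^{w(L)-A}\le Cd^22^{w(L)-A}$. Since $K_I(0)\le n\le w(L)-A$, optional stopping and Markov's inequality show that
\[
P\bigl(\zeta\le t,\ K_I(\zeta)>w(L)\bigr)\le(1+Ctd^2)2^{-A}.
\]
Take $t=k^2+1$ and sum over the at most $(4d+1)^2$ intervals. This proves (ii), because $w(4d)\sim64d/(k\log2)$ is less than $\kappa_k$ for large $k$.

(iii) The equality is the compensation formula. Before $\eta_k$ the total span is at most $4nd$. So $K_{W_k}$, up to time $\eta_k\wedge t_k$, is dominated by $n$ plus a Poisson variable of mean $4ndt_k=4nd^{1/4}$. The expected integral is therefore at most $Cn^2d^{1/2}t_k$. \qed

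\subsection{Proof of Proposition \ref{bilinear}}\label{pfbilinear}

By reflection we may assume $k\ge k'$. Put $d=2^k$. Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in all other data.

Let $H_-$ and $H_+$ be the $L^2$ spaces of functions on admissible left and right triples, with the norms of Section~\ref{main}. Each block has at most one link, so $|\mathcal B(a,b)|\le\|a\|\|b\|$. Thus $\mathcal B(a,b)=\langle a,Qb\rangle$ for a bounded operator $Q:H_+\to H_-$. Explicitly, $Qb(\gamma_-,i,j)$ is the conditional expectation, given $\gamma_-$, of $b$ evaluated at the blocks linked to $i$ and $j$, with value zero if either link is absent. The adjoint $Q^*$ has the same description with the sides exchanged. As in the theory of maximal correlation \cite{Ren}, we study $QQ^*$. We first represent its powers.

For an integer $m\ge1$ let $M=2m$, and consider \emph{layers} $0,1,\dots,M$. Even layers carry partitions of $[n]\times U_-$, odd layers carry partitions of $[n]\times U_+$, and the blocks of consecutive layers are partially matched by links. Initially every two consecutive layers are in the given initial state. A \emph{strand} is a connected component of the graph of blocks and links. It consists of one block in each layer of some interval. The \emph{layered chain} has the following transitions.
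\begin{itemize}
\item[(L1)] Two strands whose intervals overlap or are adjacent merge into one strand at rate $1$. In each common layer their blocks are united.
\item[(L2)] Each link breaks at a rate equal to the sum of its two tips.
\item[(L3)] Each block splits according to (R). The piece containing the tip keeps the links, and the other piece becomes a strand by itself.
\end{itemize}

\begin{lemma}\label{layers}
For $a\in H_-$ with $0\le a\le1$, the quantity $\langle a,(QQ^*)^ma\rangle$ is at most the expected number of ordered pairs of strands at time $u$ that extend through all layers and give an admissible triple in every layer.
\end{lemma}

\begin{proof}
We build one side from the other, following the principle of the sequential constructions in \cite{WH99,CMW}. Run layer $0$ according to (C) and (R). Given layers $0,\dots,l-1$, generate layer $l$ and its links to layer $l-1$ with fresh randomness, as follows. Regard these two layers as a two-sided system. Each unordered pair of its blocks, at least one of which lies entirely in layer $l$, merges at rate one. Links break as in (L2), and blocks of layer $l$ split as in (L3). When two blocks of layer $l-1$ merge, so do the two-sided blocks containing them. When a block of layer $l-1$ splits, its link follows the tip.

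These rules give two consecutive layers the rates (C) and (R), and they use the earlier layers only through the path of layer $l-1$. Hence, given all earlier layers, the new layer and its links have the conditional law of one side and the links given the other side.

Now take two strands whose first layers are $l_1\le l_2$. Their merger can be initiated only in the construction of layer $l_2$. It has rate one if the first strand reaches layer $l_2-1$ or $l_2$, and rate zero otherwise. So the construction produces the layered chain.

Conditioning successively on the layers shows that $\langle a,(QQ^*)^ma\rangle$ is the expected sum, over the pairs of strands in the statement, of the product of the values of $a$ in layers $0$ and $M$.
\end{proof}

The next lemma bounds a sum over the orders in which a strand can be assembled. Sums over merger scenarios weighted by inverse spans also appear in \cite{LMS}. For finite nonempty $T\subset\mathbb Z$, define $f(T)=1$ if $|T|=1$, and otherwise
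\begin{equation}\label{fdef}
f(T)=\frac4{\spn T}\sum_{\{T_1,T_2\}}f(T_1)f(T_2).
\end{equation}
The sum is over unordered partitions of $T$ into two nonempty sets.

\begin{lemma}\label{comb}
For nonempty $T\subset\{0,\dots,M\}$ we have $e^{-M}\le f(T)\le(16(1+\log M))^M$.
\end{lemma}

\begin{proof}
Keep only the partitions that have a singleton part. Induction on $r=|T|$ then gives $f(T)\ge r!/M^{r-1}\ge e^{-M}$.

For the upper bound, let $F_r$ be the sum of $f(T)$ over the $r$-element subsets of $\{0,\dots,M\}$ that contain $0$. In \eqref{fdef} let $T_1$ be the part containing $0$ and put $y=\min T_2$, so that $1\le y\le\spn T$. Since $f$ is translation invariant,
\[
F_r\le4\Bigl(\sum_{y=1}^M\frac1y\Bigr)\sum_{j=1}^{r-1}F_jF_{r-j},\qquad F_1=1.
\]
Comparison with the Catalan recursion gives $F_r\le(16(1+\log M))^{r-1}$.
\end{proof}

We now choose $m$. For a layer $l$, let $k(l)=k$ if $l$ is even and $k(l)=k'$ if $l$ is odd. Define $\varphi_l$ by $\kappa_{k(l)}=d^{1-\varphi_l}$. For large $k_0$,
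\[
0<\varphi_0=\frac{\log(k/100)}{\log d}\le0.1,\qquad\varphi_0\le\varphi_1\le1 .
\]
Let $m$ be the least integer with $m(\varphi_0+\varphi_1)\ge3.6$. Then
\begin{equation}\label{mchoice}
3.6\le m(\varphi_0+\varphi_1)\le4.7,\qquad M=O(\log d/\log\log d).
\end{equation}
By Lemma~\ref{comb}, $f(T)=d^{o(1)}$ uniformly over nonempty sets $T$ of layers.

For such a set, let $N_T(t)$ count the strands that have a block of level $k(l)$ in every layer $l\in T$, and whose tips are at least $d$ in every even layer of $[\min T,\max T]$. Let $\zeta$ be the first time at which $N_{\{l\}}>\kappa_{k(l)}$ for some $l$. Before $\zeta$, every $N_T$ is at most $d$.

\begin{lemma}\label{strands}
We have $E[N_{\{0,\dots,M\}}(u);\,u<\zeta]\le d^{-1.7+o(1)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Rates.} Let $|T|\ge2$ and $\mu_T=d\spn T$. A strand counted by $N_T$ has $\spn T$ links between the layers $\min T$ and $\max T$. Each has an end with tip at least $d$, and breaking any of them removes the strand from the count. Thus $N_T$ decreases at rate at least $\mu_TN_T$.

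Neither (L2) nor (L3) can increase $N_T$. A merger increases it by at most one, and only if the merged strand is counted while neither constituent is. In that case assign each $l\in T$ to a constituent that supplies the tip in layer $l$. This gives $T=T_1\cup T_2$. Tips can only decrease in a merger, so a constituent with a nonempty set $T_i$ is counted by $N_{T_i}$. In particular neither set is all of $T$. Therefore $N_T$ increases at rate at most
\begin{equation}\label{uprate}
\sum_{\{T_1,T_2\}}N_{T_1}N_{T_2}.
\end{equation}

\emph{Step 2: Pathwise bounds.} Put $\theta=0.9$, $\varphi(T)=\sum_{l\in T}\varphi_l$ and
\[
n_T=d^{1-\min(\varphi(T),\theta)}f(T),\qquad v=\frac u{2M+2}.
\]
For large $d$ we have $n_T\ge d^{1/20}$, $\mu_Tn_T\le d^3$ and $dv\ge d^{1/5}$. Set $\zeta_1=\zeta$. For $r\ge2$, let $\zeta_r$ be the minimum of $\zeta_{r-1}$ and the first time $t\ge rv$ at which $N_T(t)>n_T$ for some $T$ with $|T|=r$.

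Let $|T|=r\ge2$. The function $x\mapsto\min(x,\theta)$ is subadditive. So on the time interval $[(r-1)v,\zeta_{r-1})$, the rate \eqref{uprate} is at most $\mu_Tn_T/4$, by \eqref{fdef}. On this interval $N_T$ is dominated by an $M/M/\infty$ queue with arrival rate $\mu_Tn_T/4$, service rate $\mu_T$ and at most $d$ initial customers.

The probability that an initial customer remains at time $rv$ is at most $de^{-dv}$. At any time, the number of later customers is Poisson with mean at most $n_T/4$. It is thus at least $3n_T/4$ with probability at most $e^{-n_T/4}$. Counting the arrivals that find this many later customers, we see that their number exceeds $n_T$ by time $u\le1$ with probability at most $d^3e^{-n_T/4}$. Sum over the $2^{M+1}=d^{o(1)}$ sets $T$. With $\zeta^*=\zeta_{M+1}$, we obtain
\begin{equation}\label{zetastar}
P(\zeta^*\le u<\zeta)\le d^{-10}.
\end{equation}

\emph{Step 3: Expectations.} Let $\psi(x)=\min(x,\theta+x/2,3\theta)$. This function is nondecreasing and $1$-Lipschitz, and $\psi(2x)\le\psi(x)+\theta$. Hence
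\begin{equation}\label{psi}
\psi(x+y)\le\psi(x)+\min(y,\theta)\qquad(0\le y\le x).
\end{equation}
Put $e_T(t)=E[N_T(t);\,t<\zeta^*]$. We claim that
\begin{equation}\label{claim}
e_T(t)\le d^{1-\psi(\varphi(T))}f(T)\qquad\text{for }(M+1+|T|)v\le t\le u.
\end{equation}
For singletons this follows from $\psi(x)\le x$. Let $|T|=r\ge2$, and assume the claim for smaller sets. Label each partition in \eqref{uprate} so that $\varphi(T_1)\ge\varphi(T_2)$. On $[(M+r)v,\zeta^*)$ we have $N_{T_2}\le n_{T_2}$. Killing at $\zeta^*$ only lowers the count, so Step 1 gives, for $t$ as in \eqref{claim},
\[
e_T(t)\le de^{-\mu_Tv}+\int_{(M+r)v}^te^{-\mu_T(t-s)}\sum_{\{T_1,T_2\}}e_{T_1}(s)\,n_{T_2}\,ds .
\]
By the induction hypothesis, \eqref{psi} and \eqref{fdef}, the integral is at most a quarter of the right side of \eqref{claim}. The first term is smaller than any fixed power of $1/d$. This proves the claim.

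For $T=\{0,\dots,M\}$ we have $\varphi(T)\ge4\theta$, so $\psi(\varphi(T))=2.7$. Apply \eqref{claim} at $t=u$, and use \eqref{zetastar} together with $N_T\le d$ before $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bilinear}]
If a pair of strands is counted in Lemma~\ref{layers}, then all layers have good paths, so $u<\zeta$. The first strand of the pair is counted by $N_{\{0,\dots,M\}}(u)$. The second is determined by its block in layer $0$, for which there are at most $\kappa_k\le d$ choices. Lemma~\ref{strands} therefore gives
\[
\langle a,(QQ^*)^ma\rangle\le d^{-0.7+o(1)}.
\]
Put $\varepsilon=(\kappa_k\kappa_{k'}/d^2)^{1/16}$. By \eqref{mchoice}, $\varepsilon^{2m}\ge d^{-4.7/8}$. For $\lambda\ge0$ we have $\lambda\le\varepsilon^2+\varepsilon^{2-2m}\lambda^m$. The spectral theorem for $QQ^*$ now yields, for large $d$,
\[
\|Q^*a\|^2\le\varepsilon^2\|a\|^2+d^{4.7/8-0.7+o(1)}\le\varepsilon^2\|a\|^2+d^{-1/10}.
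\]
It follows that
\[
\mathcal B(a,b)\le(\varepsilon\|a\|+d^{-1/20})\|b\|
\le(\varepsilon+d^{-1/20})(\|a\|^2+\|b\|^2)+d^{-1/20}.
\]
Finally, $\varepsilon\le2k_0^{-1/8}2^{-(k-k')/16}$, and $d^{-1/20}\le k_0^{-1/8}2^{-(k-k')/20}$ for large $k_0$.
\end{proof}

\subsection{Proof of Theorem \ref{alpha}}\label{pfalpha}

Choose $k_0$ with $2^{k_0}\le\ell/2<2^{k_0+1}$. By stationarity and approximation by cylinder events, it suffices to bound $|\operatorname{Cov}(F,G)|$, where $F$ and $G$ are indicators of events determined by the trees on finite sets $S_-\subset(-\infty,-2^{k_0}]$ and $S_+\subset[2^{k_0},\infty)$. We use the chain on $S=S_-\cup S_+$.

Let $X_t=E[F\mid\cF_t]$ and $Y_t=E[G\mid\cF_t]$. By the projection property, $X_t$ is a function of the path of the left restriction up to time $t$. For two left blocks $i,j$, let $a_t(i,j)\in[-1,1]$ be the jump that $X$ makes if they merge at time $t$. Define $b_t$ in the same way from $Y$ and the right restriction.

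\begin{lemma}\label{cov}
Both $E\int_0^\infty\sum_{\{i,j\}}a_t(i,j)^2dt$ and $E\int_0^\infty\sum_{\{i,j\}}b_t(i,j)^2dt$ are at most $1/4$. For every stopping time $\sigma$,
\begin{equation}\label{covbound}
|\operatorname{Cov}(F,G)|\le P(\sigma<\infty)+E\int_0^\sigma\sum_{\{I,J\}}|a_t(I_-,J_-)\,b_t(I_+,J_+)|\,dt,
\end{equation}
where the sum is over unordered pairs of bridges at time $t$.
\end{lemma}

\begin{proof}
The processes $X$ and $Y$ are bounded martingales in the filtration of a finite Markov chain, so their brackets are sums over jumps. Thus $E\sum_t(\Delta X_t)^2=\operatorname{Var}F\le1/4$, and likewise for $Y$. The first assertion follows by compensation. Similarly,
\[
E[X_\sigma Y_\sigma]-EF\,EG=E\sum_{t\le\sigma}\Delta X_t\,\Delta Y_t .
\]
Each martingale jumps only when its own restriction does. A split changes at most one restriction, and a merger changes both only if it involves two bridges. Each pair of bridges merges at rate one. Since $X_\infty=F$ and $Y_\infty=G$, we also have $|E[FG]-E[X_\sigma Y_\sigma]|\le P(\sigma<\infty)$. This proves \eqref{covbound}.
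\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
Let $\sigma$ be the first time at which, for some $k\ge k_0$, one of the three events of Proposition~\ref{window} is observed. These are an unresolved site in $W_k$ at time $k^2$, the inequality $K_{W_k}(t)>\kappa_k$ at a time $t\le k^2+1$, and a merger at time $\eta_k\le t_k$. For large $\ell$,
\[
P(\sigma<\infty)\le Cn^22^{-k_0/4}.
\]

Fix $t>0$ and put $s=\max(t-1,0)$. Let $U_\pm$ be the set of sites of $S_\pm$ that are unresolved at time $s$. The trees at all other sites are known at time $s$. Hence, given $\cF_s$, the variable $F$ is a function of the subsequent path of the restriction to $U_-$. By the projection property, $a_t(i,j)$ vanishes unless both blocks meet $U_-$. Given $\cF_s$, it depends only on the restricted path on $[s,t]$ and on the two restricted blocks. The same holds for $b_t$. We may therefore compute the sum in \eqref{covbound} in the two-sided system on $U_-\cup U_+$. Levels and bridges now refer to this system.

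Suppose $t<\sigma$. If $t>k^2+1$, then $U_\pm$ has no site in $W_k$. If $t\le k^2+1$, then $K_{W_k}\le\kappa_k$ throughout $[s,t]$. So both restricted paths on $[s,t]$ are good.

Call the larger of the two levels of a bridge its \emph{height}. Order each pair of bridges as $(I,J)$ so that the height of $I$ is at least that of $J$. Let $k$ and $k'$ be the levels of $I_-$ and $I_+$, and put $h=k\vee k'$. For $t<\sigma$, such a pair can exist only if $t\le h^2+1$.

First consider the pairs with $t<t_h$. Both bridges meet $W_h$, and $t<\eta_h$. By Proposition~\ref{window}(iii), summed over $h\ge k_0$, these pairs contribute at most $Cn^22^{-k_0/4}$ to \eqref{covbound}.

For the other pairs, $t_h\le t-s\le1$ and both triples are admissible for $(k,k')$. Apply Proposition~\ref{bilinear} conditionally on $\cF_s$, with $u=t-s$, to $|a_t|$ and $|b_t|$ restricted to admissible triples. Write
\[
A_k(t)=E\sum_{i\text{ of level }k}\ \sum_{j\ne i}a_t(i,j)^2,
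\]
and define $B_k(t)$ likewise from $b_t$. The expected contribution of $(k,k')$ at time $t$ is at most
\[
3k_0^{-1/8}2^{-|k-k'|/20}\bigl(A_k(t)+B_{k'}(t)\bigr)+2^{-h/20}\mathbf 1_{\{t\le h^2+1\}} .
\]
Lemma~\ref{cov} gives $\int_0^\infty\sum_k(A_k(t)+B_k(t))\,dt\le1$. Summing over $k,k'\ge k_0$ and integrating in $t$, we conclude that
\[
|\operatorname{Cov}(F,G)|\le Cn^22^{-k_0/4}+Ck_0^{-1/8}+\sum_{h\ge k_0}2h(h^2+1)2^{-h/20}.
\]
For $\ell$ large in terms of $n$ this is at most $C(\log\ell)^{-1/8}$, uniformly in $S_-$, $S_+$, $F$ and $G$.
\end{proof}

\subsection{Proof of Theorem \ref{beta}}\label{pfbeta}

By the projection property we may take $n=2$. We use a second moment argument, which needs two lemmas. List the sites of a block in nondecreasing order, with multiplicity, and call the successive differences its \emph{gaps}.

\begin{lemma}\label{gaps}
Restrict the chain to a set of $p\le8$ elements. For every partition $\pi$ of this set and every $t\in[1,2]$, the probability of being in state $\pi$ at time $t$ is at most $C\prod_g(1+g)^{-1}$. The product is over all gaps of all blocks of $\pi$.
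\end{lemma}

\begin{proof}
Put $\omega_t(g)=e^{-tg/2}+(1+g)^{-1}$. For a block or a partition, let $w_t$ be the product of $\omega_t$ over its gaps. Define
\[
V_t(\pi)=2^{p(p-|\pi|)}w_t(\pi)\exp\Bigl(\int_0^t\chi(r)\,dr\Bigr),\qquad
\chi(r)=p+2^p\sum_g g\,\omega_r(g),
\]
where the last sum is over the $\binom p2$ distances between pairs of elements. Let $s(\pi)$ be the total span of $\pi$. Then $V_0\ge1$ and $\partial_tV_t(\pi)\ge(\chi(t)-s(\pi)/2)V_t(\pi)$. We check that $V$ is a supersolution of the forward equation.

Suppose a block $T$ of $\pi$ is formed by merging $T_1$ and $T_2$. The path through the sorted elements of $T$ is a minimum spanning tree. It therefore maximizes, among spanning trees, the product of the decreasing function $\omega_t$ over the edge lengths. Compare it with the tree obtained by joining the sorted paths of $T_1$ and $T_2$ by one edge. This gives
\[
w_t(T_1)w_t(T_2)\le(1+\spn T)\,w_t(T).
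\]
Each block has at most $2^{p-1}$ such decompositions. The inflow of $V$ into $\pi$ by mergers is thus at most $\frac12(p+s(\pi))V_t(\pi)$.

A state that leads to $\pi$ by a split across a gap $g$ contributes $2^pg\,\omega_t(g)V_t(\pi)$. Different such states correspond to different pairs of elements, so the inflow by splits is at most $(\chi(t)-p)V_t(\pi)$. The outflow is at least $s(\pi)V_t(\pi)$.

Hence $V$ is a supersolution, and it dominates the law of the chain. It remains to note that $\int_0^2g\,\omega_r(g)\,dr\le4$, and that $\omega_t(g)\le3/(1+g)$ for $t\ge1$.
\end{proof}

Consider two sites $x<y$ at distance $g$, both unresolved. Their four elements lie in blocks of which $j\in\{0,1,2\}$ meet both sites. We call $j$ the \emph{state} of $(x,y)$. This is the classical two-locus chain \cite{Gri,Hud}. Its transitions $2\to1$, $1\to0$, $1\to2$ and $0\to1$ have rates $2g$, $g$, $1$ and $4$. In state $2$, both sites are resolved together at rate $1$. In states $0$ and $1$, exactly one site is resolved at rate $2$.

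\begin{lemma}\label{twolocus}
Let $g\ge2$, and let $q_j$ be the probability that the two sites are resolved together, starting from state $j$. Then $q_2\le C/g$ and $q_0,q_1\le C/g^2$. Moreover $P(\tau_x=\tau_y\in[1,2])\ge c/g^2$.
\end{lemma}

\begin{proof}
The first-step equations give
\[
(q_0,q_1,q_2)=\frac{(2,\ 3,\ g+9)}{2g^2+13g+9}.
\]
Let $p_j(t)$ be the probability of state $j$ at time $t$. We have $p_0+p_1+p_2\ge e^{-2t}$. Hence on $[0,2]$,
\[
p_1'=2gp_2+4p_0-(g+3)p_1\ge4e^{-4}-(g+7)p_1,\qquad p_2'=p_1-(2g+1)p_2 .
\]
So $p_1\ge c/g$ on $[1/2,2]$, and then $p_2\ge c/g^2$ on $[1,2]$. The probability in question equals $\int_1^2p_2(t)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
For an integer $d\ge1$, let $Z$ count the pairs of integers $x\in[-2d,-d]$, $y\in[d,2d]$ with $\tau_x=\tau_y\in[1,2]$. By Lemma~\ref{twolocus}, $EZ\ge c$. To bound $EZ^2$, take two pairs $(x,y)$ and $(x',y')$, and apply Lemma~\ref{gaps} to the at most eight elements at these sites.

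If all four times coincide, then just before that time two distinct blocks each meet all of $x,x',y,y'$. These blocks merge at rate one. The probability of this case is at most
\[
C\,d^{-2}(1+|x-x'|)^{-2}(1+|y-y'|)^{-2},
\]
and its sum over the four sites is bounded by a constant.

Otherwise we may assume by symmetry that $\tau_x=\tau_y<\tau_{x'}=\tau_{y'}$. Just before $\tau_x$ there are two bridges, which then merge. Each bridge has a gap of length at least $2d$, so such a merger occurs during $[1,2]$ with probability at most $Cd^{-2}$. If it leaves $(x',y')$ in state $0$ or $1$, the strong Markov property and Lemma~\ref{twolocus} supply a further factor $Cd^{-2}$.

If it leaves $(x',y')$ in state $2$, then at least one of the two blocks meeting both $x'$ and $y'$ took no part in the merger. There were then at least three bridges just before it. Such a merger occurs during $[1,2]$ with probability at most $Cd^{-3}$, and Lemma~\ref{twolocus} supplies a further factor $Cd^{-1}$. In both cases the bound is $Cd^{-4}$. Hence $EZ^2\le C$, and
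\[
P(Z>0)\ge(EZ)^2/EZ^2\ge c .
\]

Let $D_d$ be the event that $\tau_x=\tau_y$ for some integers $x\le-d$ and $y\ge d$. These events decrease in $d$, so $D=\bigcap_dD_d$ has probability at least $c$. The event $D$ is invariant under integer shifts, and $(\tau_j)_{j\in\mathbb Z}$ is ergodic by Theorem~\ref{alpha}. Therefore $P(D)=1$.

Finally, consider the event that $\tau_x=\tau_y$ for some integers $x\le0$ and $y\ge\ell$. It has probability one under the joint law of the two sides. Under the product law it is a countable union of null events, since each $\tau_x$ has a density. Thus $\beta(\ell)=1$, and this remains true if only integer sites are observed.
\end{proof}

\subsection{Proof of Theorem \ref{classify}}\label{pfclassify}

(i) Let $A=\{\tau_0\le1/\ell\}$ and $B=\{\tau_\ell\le1/\ell\}$. Each has probability at most $1/\ell$. Both occur if the first transition of the two-locus chain is a merger before time $1/\ell$. Hence
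\[
P(A\cap B)\ge\frac{1-e^{-2}}{2\ell+1}.
\]
For large $\ell$ this gives $\alpha(\ell)\ge c/\ell$. It also shows that the correlation of $\mathbf 1_A$ and $\mathbf 1_B$ stays bounded away from zero, so the process is not $\rho$-mixing. Each of $\phi$-mixing and $\psi$-mixing implies absolute regularity \cite{Bra}. Theorems~\ref{alpha} and~\ref{beta} now complete the proof of (i).

(ii) Suppose that such a chain exists, with stationary law $\nu$. The Ces\`aro averages of the transition probabilities of a positive Harris recurrent chain converge to $\nu$ in total variation \cite[Chapter 13]{MT}. So for some $j\ge1$ the law of $(\xi_0,\xi_j)$ is not singular with respect to $\nu\otimes\nu$. By the Markov property, the $\beta$ coefficient of the chain at lag $j$ is the total variation distance between these two laws, and it is therefore less than one. Applying $\Phi$ cannot increase this coefficient. This contradicts Theorem~\ref{beta} at the integer sites. \qed

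\end{document}
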